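# All dihedral GT-shadows are arithmetical: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bortnovskyi, Dolgushev, Holikov and Pashkovskyi gave a lower bound for the image of $G_{\mathbb Q}$ in the group $\mathsf{GT}(K^{(n)})$ of dihedral GT-shadows. They deduced that $G_{\mathbb Q}\to\mathsf{GT}(K^{(n)})$ is onto when $n$ is a power of $2$, and conjectured that it is onto for every $n$. We give a short proof of their theorem that treats all $n$ at once and also proves the conjecture. It uses one linear computation with a hexagon relation and the expansions of one algebraic function at $0$ and $1$.

## 1. Introduction

### Setting

Let $B_3=\langle\sigma_1,\sigma_2\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$, and put
$$x=\sigma_1^2,\qquad y=\sigma_2^2,\qquad z=(xy)^{-1},\qquad \Delta=\sigma_1\sigma_2\sigma_1,\qquad c=\Delta^2 .$$
The element $c$ is central, $F_2=\langle x,y\rangle$ is free, and the pure braid group is $PB_3=F_2\times\langle c\rangle$.

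Fix $n\ge3$ and let $D_n=\langle r,s\mid r^n,s^2,(rs)^2\rangle$. Define $\psi=(\psi_1,\psi_2,\psi_3):PB_3\to D_n^3$ by
$$\psi(x)=(r,s,s),\qquad \psi(y)=(rs,r,rs),\qquad \psi(c)=1 .$$
Then $\psi(z)=(r^2s,r^{-1}s,r)$. Put $K=K^{(n)}=\ker\psi$, which is normal in $B_3$ by Lemma 1 below. We identify $PB_3/K$ with $G=\psi(F_2)$ and use the same letters for braids and their classes modulo $K$. The order of $x$ and of $y$ in $G$ is $N=\operatorname{lcm}(n,2)$.

Following [DG], a *GT-shadow with target $K$* is a pair $(m,f)\in\mathbb Z/N\times[G,G]$ with three properties:

- The number $u=2m+1$ is prime to $N$.
- The hexagon relations hold in $B_3/K$. Since $c\in K$, they read
$$\sigma_1^{u}f^{-1}\sigma_2^{u}f=f^{-1}\sigma_1\sigma_2x^{-m},\tag{H1}$$
$$f^{-1}\sigma_2^{u}f\sigma_1^{u}=\sigma_2\sigma_1y^{-m}f.\tag{H2}$$
- The resulting homomorphism $T_{m,f}:B_3\to B_3/K$, given by $\sigma_1\mapsto\sigma_1^u$ and $\sigma_2\mapsto f^{-1}\sigma_2^uf$, is onto.

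Let $\mathsf{GT}(K)$ be the set of these shadows.

Let $G_{\mathbb Q}=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, where $\overline{\mathbb Q}\subset\mathbb C$, and let $\chi$ be the cyclotomic character. Ihara [I1, I2] attached to each $g\in G_{\mathbb Q}$ an element $f_g\in\widehat F_2$, whose definition we recall in §3. The map $g\mapsto((\chi(g)-1)/2,f_g)$ is a homomorphism to the Grothendieck–Teichmüller group $\widehat{\mathsf{GT}}$, and every element of $\widehat{\mathsf{GT}}$ reduces to a shadow [DG, §4]. This defines
$$\mathrm{Ih}_n:G_{\mathbb Q}\to\mathsf{GT}(K^{(n)}),\qquad g\mapsto\Big(\frac{\chi(g)-1}{2}\bmod N,\ \psi(f_g)\Big).$$
Its image is denoted by $\mathsf{GT}_{arith}(K^{(n)})$, and the shadows in it are called *arithmetical*.

### Known results

Write $n=2^\alpha n_0$ with $n_0$ odd, let $\phi$ be Euler's function, and put
$$b(n)=\begin{cases}2\phi(n_0)&\text{if }\alpha\le1,\\ 2^{2\alpha-2}\phi(n_0)&\text{if }\alpha\ge2.\end{cases}$$

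The groups $\mathsf{GT}(K^{(n)})$ were determined in [BP] and [BDHP]. The main theorem of Bortnovskyi, Dolgushev, Holikov and Pashkovskyi [BDHP, Theorem 5.3] states that
$$|\mathsf{GT}_{arith}(K^{(n)})|\ge b(n),$$
and that the homomorphism $\mathrm{Ih}_n$ is onto when $n_0=1$. Their Conjecture 5.1 states that it is onto for all $n$. I know of no other proof of their theorem, and of no earlier proof of the conjecture.

### The result

**Theorem.** *For every $n\ge3$:*

1. *The map $\mathrm{Ih}_n$ is onto, and $|\mathsf{GT}_{arith}(K^{(n)})|=|\mathsf{GT}(K^{(n)})|=n_0\,b(n)$.*
2. *The set $\mathsf{GT}(K^{(n)})$ is a group under composition of shadows, and $\mathrm{Ih}_n$ induces an isomorphism*
$$\operatorname{Gal}\big(\mathbb Q(e^{\pi i/N},4^{1/n})/\mathbb Q\big)\cong\mathsf{GT}(K^{(n)}).$$

This contains both the main theorem and the conjecture of [BDHP].

The proof in [BDHP] determines $[G,G]$, solves both hexagon relations, and shows that every admissible solution is a shadow. It then computes the group law on shadows and embeds the group in a semidirect product. Finally it bounds the arithmetical subgroup by a coset argument, treating $\alpha\le1$, $\alpha=2$ and $\alpha\ge3$ separately.

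Our proof of part 1 needs none of these steps. We show that a shadow is determined by $m$ and one coordinate of $f$, whose parity is prescribed by $m$ (Lemma 2). For $f_g$, that coordinate is the Kummer cocycle of $2$ (Lemma 3). The irreducibility of $X^n-2$ then shows that all possible values occur. Unlike [BDHP], we use the definition of $f_g$ and not only its formal properties.

Several ideas are borrowed. Evaluating Galois actions on explicit Puiseux series goes back to Anderson and Ihara [AI, I2]. That the Kummer cocycle of $2$ can be recovered from $f_g$ is known from Nakamura–Schneps [NS]; see also [NT]. Lemma 3 is a simple form of this fact, which we prove directly. The use of complex conjugation in §4 is adapted from [BDHP]. No result of these papers is assumed beyond the existence of Ihara's homomorphism.

## 2. One coordinate determines a shadow

We first check that the definitions make sense.

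**Lemma 1.** *The kernels of $\psi_1,\psi_2,\psi_3$ are the normal closures in $PB_3$ of*
$$\{c,x^n,y^2,z^2\},\qquad\{c,x^2,y^n,z^2\},\qquad\{c,x^2,y^2,z^n\},$$
*respectively. Their intersection $K$ is normal in $B_3$.*

*Proof.* Each $\psi_i$ sends one of $x,y,z$ to $r$ and the other two to reflections. The first assertion follows because $\langle x,y,z\mid xyz,x^n,y^2,z^2\rangle$ is dihedral of order $2n$.

The braid relation and the identity $c=x\sigma_2x\sigma_2$ give $\sigma_1y\sigma_1^{-1}=\sigma_2^{-1}x\sigma_2=zc$. So, modulo $c$, conjugation by the generators acts as follows:
$$\sigma_1:(x,y,z)\mapsto(x,\ z,\ xyx^{-1}),\qquad \sigma_2:(x,y,z)\mapsto(yzy^{-1},\ y,\ x).\tag{1}$$
Hence $B_3$ permutes the three kernels. ∎

Let $d=N/2$, which is the order of $r^2$, and let $R=\mathbb Z/d$. In $G$ we have
$$x^2=(r^2,1,1),\qquad y^2=(1,r^2,1),\qquad z^2=(1,1,r^2).$$
These elements generate a normal subgroup $A\cong R^3$ of $G$. We write $A$ additively, so that $(a_1,a_2,a_3)$ stands for $(r^{2a_1},r^{2a_2},r^{2a_3})$.

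**Lemma 2.** *Fix $m$. Every shadow $(m,f)$ has $f=(a_1,a_2,a_3)\in A$. The coordinate $a_1$ determines $f$, and it lies in a coset of $2R$ that depends only on $m$.*

*Proof.* The group $[G,G]$ is generated by the conjugates of $xyx^{-1}y^{-1}=(r^2,r^{-2},r^{-2})$. These conjugates lie in $A$ and have coordinates $(\pm1,\pm1,\pm1)$. Hence $f\in A$ and
$$a_1\in a_3+2R.\tag{2}$$

In $G$, conjugation by $x$ inverts $y^2$, and conjugation by $y$ inverts $z^2$. So by (1), $\sigma_1$ and $\sigma_2$ act on $A$ as the quarter turns
$$\sigma_1:(a_1,a_2,a_3)\mapsto(a_1,-a_3,a_2),\qquad\sigma_2:(a_1,a_2,a_3)\mapsto(a_3,a_2,-a_1).$$
Put $P=\sigma_1^u$, $Q=\sigma_2^u$ and $\varepsilon=(-1)^m$. Relation (H1) can be rewritten as
$$f\cdot Pf^{-1}P^{-1}\cdot (PQ)f(PQ)^{-1}=\sigma_1\sigma_2x^{-m}(PQ)^{-1}.$$
The right side depends only on $m$. The left side is
$$(a_1,a_2,a_3)-(a_1,-\varepsilon a_3,\varepsilon a_2)+(\varepsilon a_3,a_1,\varepsilon a_2)=(\varepsilon a_3,\ a_1+a_2+\varepsilon a_3,\ a_3).$$
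Thus $m$ determines $a_3$ and $a_1+a_2$. Together with (2), this proves the lemma. ∎

## 3. That coordinate is the Kummer cocycle of 2

We recall Ihara's definition of $f_g$ [I2, §1]. Roots of positive real numbers are always taken positive.

Let $M$ be the maximal algebraic extension of $\overline{\mathbb Q}(t)$ unramified outside $0,1,\infty$, realized as a field of germs of meromorphic functions along the interval $0<t<1$. Each element of $M$ has a Puiseux expansion in $t$ and a Puiseux expansion in $1-t$, both with coefficients in $\overline{\mathbb Q}$. The group $\operatorname{Gal}(M/\overline{\mathbb Q}(t))$ is identified with $\widehat F_2$ as follows:

- $x$ acts on expansions at $0$ by $t^{1/k}\mapsto e^{2\pi i/k}t^{1/k}$;
- $y$ acts on expansions at $1$ by $(1-t)^{1/k}\mapsto e^{2\pi i/k}(1-t)^{1/k}$.

For $g\in G_{\mathbb Q}$, let $g_0$ and $g_1$ be the automorphisms of $M$ that apply $g$ to the coefficients of the expansion at $0$ and at $1$, respectively. By definition,
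$$f_g=g_1g_0^{-1}.$$
In path notation this is $p^{-1}\circ g\circ p\circ g^{-1}$, where $p$ is the path from $0$ to $1$ along the interval. Conjugation by $g_0$ gives the usual action $x\mapsto x^{\chi(g)}$, $y\mapsto f_g^{-1}y^{\chi(g)}f_g$.

Let $\zeta=e^{2\pi i/n}$, and define $\rho(g)\in\mathbb Z/n$ by $g(2^{1/n})=\zeta^{\rho(g)}2^{1/n}$. Note that $d$ divides $n$.

**Lemma 3.** *For every $g\in G_{\mathbb Q}$, the first coordinate $a_1$ of $\psi(f_g)\in A$ is $\rho(g)\bmod d$.*

*Proof.* Put $v=\sqrt{1-t}$ and
$$w=\Big(\frac{1-v}{1+v}\Big)^{1/n}.$$
The function $v$ is unramified over $\mathbb C\setminus\{0,1\}$ and omits the values $\pm1$ there. Hence $w\in M$.

At $t=1$, the binomial series shows that $w\in\mathbb Q[[v]]$. Since $y$ sends $v$ to $-v$, we get
$$y(w)=w^{-1},\qquad g_1(w)=w.\tag{3}$$

At $t=0$, use $(1-v)(1+v)=t$ and $(1+v)/2\in1+t\,\mathbb Q[[t]]$ to write
$$4^{1/n}w=t^{1/n}\Big(\frac{1+v}{2}\Big)^{-2/n}\in t^{1/n}\,\mathbb Q[[t]].$$
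This gives
$$x(w)=\zeta w,\qquad g_0(4^{1/n}w)=4^{1/n}w.\tag{4}$$

We compute $f_g(w)$ in two ways. By the first formulas in (3) and (4), $\widehat F_2$ permutes the functions $\zeta^jw^{\pm1}$, and $x^n$, $y^2$, $(xy)^2$ act trivially on them. By Lemma 1 this action factors through $\psi_1$. Since $\psi_1(f_g)=r^{2a_1}=\psi_1(x^{2a_1})$, we obtain
$$f_g(w)=\zeta^{2a_1}w.$$

By the second formulas in (3) and (4), and because $f_g$ fixes constants,
$$4^{1/n}f_g(w)=g_1g_0^{-1}(4^{1/n}w)=g_1(4^{1/n}w)=\zeta^{2\rho(g)}\,4^{1/n}w .$$
Since $\zeta^2$ has order $d$, it follows that $a_1\equiv\rho(g)\pmod d$. ∎

## 4. Proof of the Theorem

**Part 1.** An element $g\in G_{\mathbb Q}$ acts on the roots $\zeta^j2^{1/n}$ of $X^n-2$ by
$$j\mapsto\chi(g)j+\rho(g).$$
This polynomial is irreducible by Eisenstein's criterion, so there is $h\in G_{\mathbb Q}$ with $\rho(h)=1$. Complex conjugation $\iota$ acts by $j\mapsto-j$. Therefore the commutator $\gamma=h\iota h^{-1}\iota$ acts by $j\mapsto j+2$, and $\chi(\gamma)=1$.

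Take any $m\in\mathbb Z/N$ with $2m+1$ prime to $N$. There are $\phi(2N)$ such $m$, since $m\mapsto2m+1$ identifies them with the units modulo $2N$. As $\chi$ is onto, we can choose $g$ with $\chi(g)\equiv2m+1\pmod{2N}$.

The shadows $\mathrm{Ih}_n(\gamma^kg)$, for $k\in\mathbb Z$, all have this value of $m$. By Lemma 3 they have $a_1=\rho(g)+2k$, which runs through a full coset of $2R$. By Lemma 2 they are therefore all the shadows with this value of $m$, and there are exactly $|2R|$ of them. Hence $\mathrm{Ih}_n$ is onto and
$$|\mathsf{GT}(K^{(n)})|=\phi(2N)\,\frac{d}{\gcd(2,d)} .$$
This number is $2\phi(n_0)\cdot n_0$ if $\alpha\le1$, and $2^\alpha\phi(n_0)\cdot2^{\alpha-2}n_0$ if $\alpha\ge2$. In both cases it equals $n_0\,b(n)$.

**Part 2.** In the general formalism of [DG], a shadow $(m,f)$ is a morphism from $\ker T_{m,f}$ to $K$ in a groupoid. If $\ker T_{m,f}=K$ for every shadow, then $K$ is called *isolated*. In that case $\mathsf{GT}(K)$ is a group and reduction from $\widehat{\mathsf{GT}}$ is a homomorphism. We check this condition for $T=T_{m,f}$.

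Relation (H1) gives $T(\sigma_1\sigma_2\sigma_1)=f^{-1}\Delta$, and (H2) gives $T(\sigma_2\sigma_1\sigma_2)=\Delta f$. So $T(c)=\Delta f\cdot f^{-1}\Delta=1$ in $B_3/K$.

Since $x^2,y^2,f\in A$, the elements $T(x),T(y),T(z)$ of $G$ are congruent to $x,y,z$ modulo $A$. Thus each has a rotation or a reflection in exactly the same positions as $\psi(x),\psi(y),\psi(z)$, respectively. By Lemma 1, the $i$-th component of $T|_{PB_3}$ kills $\ker\psi_i$. Hence $K\subseteq\ker T$. Equality holds because $T$ maps onto the finite group $B_3/K$.

So $\mathrm{Ih}_n$ is a homomorphism, and it is onto by part 1. By Lemmas 2 and 3, an element $g$ lies in its kernel exactly when $\chi(g)\equiv1\pmod{2N}$ and $\rho(g)\equiv0\pmod d$. These conditions say that $g$ fixes $e^{\pi i/N}$ and $4^{1/n}$. ∎

**Consequences.** Since $\mathrm{Ih}_n$ factors through $\widehat{\mathsf{GT}}$, every $\mathsf{GT}(K^{(n)})$ is a quotient of $\widehat{\mathsf{GT}}$ as well as of $G_{\mathbb Q}$. Taking the inverse limit over $n=2^\alpha$ identifies the infinite quotient of [BDHP, §5.1] with the Galois group over $\mathbb Q$ of the splitting field of the polynomials $X^{2^k}-2$, $k\ge1$.

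## References

[AI] G. Anderson and Y. Ihara, *Pro-$l$ branched coverings of $\mathbf P^1$ and higher circular $l$-units*, Ann. of Math. 128 (1988), 271–293.

[BDHP] I. Bortnovskyi, V. A. Dolgushev, B. Holikov and V. Pashkovskyi, *Accessing non-abelian quotients of the Grothendieck-Teichmueller group via elementary tools*, arXiv:2405.11725.

[BP] I. Bortnovskyi and V. Pashkovskyi, *Exploration of the Grothendieck-Teichmueller (GT) shadows for the dihedral poset*, research paper, Yulia's Dream program, 2023.

[DG] V. A. Dolgushev and J. J. Guynee, *GT-shadows for the gentle version of the Grothendieck-Teichmueller group*, arXiv:2401.06870.

[I1] Y. Ihara, *Braids, Galois groups, and some arithmetic functions*, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), vol. I, 99–120.

[I2] Y. Ihara, *On the embedding of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ into $\widehat{GT}$*, in: The Grothendieck Theory of Dessins d'Enfants, London Math. Soc. Lecture Note Ser. 200, Cambridge University Press, 1994, 289–321.

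[NS] H. Nakamura and L. Schneps, *On a subgroup of the Grothendieck–Teichmüller group acting on the tower of profinite Teichmüller modular groups*, Invent. Math. 141 (2000), 503–560.

[NT] H. Nakamura and H. Tsunogai, *Harmonic and equianharmonic equations in the Grothendieck–Teichmüller group*, Forum Math. 15 (2003), 877–892.
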